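# Elliptic Ginibre real parts are noisy GUE eigenvalues: a short proof of the Bothner–Little theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner and Little found the limiting law of the bulk spacings between real parts of eigenvalues of the weakly non-Hermitian elliptic Ginibre ensemble, and expressed it through an integro-differential Painlevé equation. We give short, self-contained proofs of both theorems. The first follows from an exact identity: for every matrix size, the real parts are distributed as rescaled GUE eigenvalues plus independent Gaussians. The second follows from differentiating one integral equation and multiplying it by $x$. The same proofs cover every degree of non-Hermiticity and allow discontinuous weights. We also correct the small-spacing expansion: the limiting density does not vanish at zero.

## 1. Introduction

### 1.1 Setting

Write
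$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad S(x)=\frac{\sin\pi x}{\pi x},\qquad \Phi(x)=\frac1{\sqrt\pi}\int_{-\infty}^x e^{-y^2}dy .$$
Throughout, $\eta,\eta_1,\eta_2,\dots$ are independent random variables with distribution function $\Phi$, that is, centred Gaussians of variance $1/2$.

The complex elliptic Ginibre ensemble with parameter $\tau\in[0,1)$ is the law on $\mathbb C^{n\times n}$ with density proportional to $\exp\{-\frac n{1-\tau^2}(\operatorname{tr}M^*M-\tau\operatorname{Re}\operatorname{tr}M^2)\}$. Its eigenvalues $\lambda_j=x_j+iy_j$, listed in random order, have density proportional to
$$|\Delta(x+iy)|^2\exp\Big(-\frac{n|x|^2}{1+\tau}-\frac{n|y|^2}{1-\tau}\Big),\qquad x,y\in\mathbb R^n; \tag{1}$$
see [FKS]. By *GUE eigenvalues* we mean a random $v\in\mathbb R^n$ with density proportional to $\Delta(v)^2e^{-n|v|^2/2}$.

Let the parameter $\tau_n\in[0,1)$ depend on $n$ and converge to $\tau_*\in[0,1]$. Fix a real $\lambda_0$ with $|\lambda_0|<1+\tau_*$, and put
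$$\varrho=\frac{2}{\pi(1+\tau_*)}\sqrt{1-\frac{\lambda_0^2}{(1+\tau_*)^2}},\qquad X_j=n\varrho\,(\operatorname{Re}\lambda_j-\lambda_0),$$
$$q_n(s)=\lim_{h\downarrow0}\mathbb P\big(\text{no }X_j\in(0,s]\ \big|\ \text{some }X_j\in(-h,0]\big).$$
We assume that
$$\sigma_n:=\varrho\sqrt{n(1-\tau_n^2)/2}\ \longrightarrow\ \sigma\in[0,\infty]. \tag{2}$$
The weakly non-Hermitian regime of [BL] is the special case $\tau_n=1-\sigma^2/(n\varrho^2)$ with $0<\sigma<\infty$, $|\lambda_0|<2$ and $\varrho=\sqrt{4-\lambda_0^2}/(2\pi)$.

For $0<\sigma<\infty$ and $\zeta_j=x_j+iy_j$, define
$$K^\sigma_{\sin}(\zeta_1,\zeta_2)=\frac{e^{-(y_1^2+y_2^2)/(2\sigma^2)}}{2\pi^{3/2}\sigma}\int_{-\pi}^{\pi}e^{-\sigma^2\xi^2}\cos\big(\xi(\zeta_1-\bar\zeta_2)\big)\,d\xi,$$
$$E_\sigma(s)=\det(I-K^\sigma_{\sin})_{L^2((0,s)\times\mathbb R)}.$$
Let $E_0(s)$ be the corresponding determinant for the kernel $S(x-y)$ on $L^2(0,s)$, and let $E_\infty(s)=e^{-s}$.

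### 1.2 Results

**Theorem 1 (spacing law).** *For $0<\sigma<\infty$ the operator defining $E_\sigma(s)$ is trace class. For every $\sigma\in[0,\infty]$ the function $E_\sigma$ extends to an entire function. Under (2), for all $a<b$ and $s>0$,*
$$\lim_{n\to\infty}\mathbb P\big(\text{no }X_j\in(a,b]\big)=E_\sigma(b-a),\qquad \wp(s,\sigma):=1-\lim_{n\to\infty}q_n(s)=\int_0^sE_\sigma''(r)\,dr .$$

Call $w:[0,\infty)\to[0,1]$ a *weight* if it is integrable, is locally of bounded variation, and tends to $0$ at infinity. Stieltjes integrals $\int_0^\infty\cdots\,dw$ mean $\lim_{Z\to\infty}\int_0^Z\cdots\,dw$. Let $D_w(t)=\det(I-K)$, where $K$ acts on $L^2(-t,t)$ with kernel $\kappa(x-y)$ and
$$\kappa(x)=\int_0^\infty\cos(\pi xz)\,w(z)\,dz .$$

**Theorem 2 (integro-differential Painlevé equation).**

(a) *For every weight $w$ and all $t>0$,*
$$D_w(t)=\exp\Big[-2t\int_0^\infty w(z)\,dz-\int_0^t(t-s)\Big\{\int_0^\infty u(s,z)\,dw(z)\Big\}^2ds\Big], \tag{3}$$
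*where $u=u(t,z)$ satisfies $u(t,z)\to2z$ as $t\downarrow0$, and*
$$\big[\partial_t^2(tu)+4\pi^2z^2\,tu\big]^2=4\Big[\int_0^\infty u(t,y)\,dw(y)\Big]^2\Big[\big(\partial_t(tu)\big)^2+4\pi^2z^2(tu)^2\Big]. \tag{4}$$

(b) *Let $w_\alpha(z)=\Phi(\alpha(z+1))-\Phi(\alpha(z-1))$. For $t>0$ and $0<\sigma<\infty$,*
$$E_\sigma(2t)=D_{w_\alpha}(t)\big|_{\alpha=t/\sigma}.$$

As in [BL], $u$ is a specific function built from the resolvent of $K$. No uniqueness for (4) is asserted.

The key to Theorem 1 is the following identity.

**Theorem 3.** *Let $n\ge1$ and $\tau\in[0,1)$, and let $v$ be GUE eigenvalues independent of the $\eta_j$. Under (1),*
$$(\operatorname{Re}\lambda_j)_{j=1}^n\ \overset{d}{=}\ \Big(\frac{1+\tau}2\,v_j+\sqrt{\frac{1-\tau^2}{2n}}\;\eta_j\Big)_{j=1}^n .$$

**A correction.** Theorem 1.12 of [BL] ends with an expansion $\partial_s\wp=C(\sigma)s^2+O(s^4)$. That clause is false for every $\sigma>0$, because $\partial_s\wp(0,\sigma)>0$. Section 6 proves the correct expansion to the same order. All references to [BL] are to the arXiv version of December 2022.

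### 1.3 Previous work

The kernel $K^\sigma_{\sin}$ is due to Fyodorov, Khoruzhenko and Sommers [FKS]. Convergence to it was proved by Akemann, Cikovic and Venker [ACV]. Later approaches to the planar kernel use saddle point analysis [ADM] or Ward's equation [AB].

Theorem 1 in the weakly non-Hermitian regime is due to Bothner and Little [BL, Theorem 1.12]. Their proof imports the limit theorem and a tail bound from [ACV], and then integrates over unbounded vertical strips. They obtain Poisson limits for fixed $\tau$ by two further asymptotic analyses [BL, Sections 2–3].

Theorem 2 for smooth, exponentially decaying weights is [BL, Theorems 1.13 and 6.7], proved by the method of Tracy and Widom [TW]. Claeys and Tarricone [CT] derived a closely related integro-differential system for Schwartz weights, possibly complex and not even, from a Riemann–Hilbert problem. The weight $w=\mathbf 1_{[0,1)}$ gives a form of the Jimbo–Miwa–Môri–Sato theorem [JMMS], [M, Chapter 21]. See [BCJT, Section 1.1] for a recent overview.

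### 1.4 What is new

**The limit theorem needs no planar analysis.** Theorem 3 integrates out the imaginary parts exactly. This removes the planar Hermite polynomials, the results of [ACV] and all tail estimates. Only the GUE sine limit remains, and we include a short proof of it. One argument then treats all $\sigma\in[0,\infty]$, including the regimes between weak and strong non-Hermiticity.

To my knowledge Theorem 3 is new. It is an analogue for real parts of Kostlan's theorem on moduli [Ko]. It was suggested by the known fact that the Bargmann transform turns Toeplitz operators whose symbols depend only on the real part into multiplication operators [EV]. A trace identity noted in [BL, Section 1.4] is a limiting counterpart of it.

**The Painlevé derivation is shorter.** It needs no distributional kernels, no derivatives in the space variable, no formula for the diagonal of the resolvent, and no Riemann–Hilbert problem. It also allows jumps in $w$, so the classical sine kernel is a special case.

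Its ingredients are classical. Varying an endpoint goes back to Krein [Kr] and Gaudin (see [M, Appendix A.16]), and commuting with $x$ is the basic device of [IIKS, TW]. The function $u$, the invertibility argument, the final squaring and the factor $B$ in Section 4 are as in [BL], and are proved here in full.

Besides (1), we use only textbook facts: the Hermite function formula for GUE correlations [M], basic properties of Fredholm determinants [Si], and one theorem on spectral projections, stated in Section 3.

## 2. Proof of Theorem 3

Let $Y\in\mathbb R^n$ have independent centred Gaussian coordinates of variance $b$. We claim that
$$\mathbb E\,|\Delta(x+iY)|^2=\mathbb E\,\Delta(x+Y)^2\qquad(x\in\mathbb R^n). \tag{5}$$

The polynomial $\Delta$ is harmonic, because its Laplacian is antisymmetric and has lower degree than $\Delta$. Let $P(\zeta,\zeta')$ be any polynomial that is harmonic in $\zeta$ and in $\zeta'$, and put $L=2\nabla_\zeta\cdot\nabla_{\zeta'}$. The chain rule gives
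$$\nabla_y^2\big[P(x+iy,x-iy)\big]=(LP)(x+iy,x-iy),$$
$$\nabla_y^2\big[P(x+y,x+y)\big]=(LP)(x+y,x+y).$$
Since $LP$ is again harmonic in each argument, we may iterate. Hence the $m$-th power of $\nabla_y^2$, applied to either bracket, equals $(L^mP)(x,x)$ at $y=0$. These numbers determine the Gaussian mean, because every polynomial $g$ satisfies
$$\mathbb E\,g(Y)=\sum_{m\ge0}\frac{(b/2)^m}{m!}\big((\nabla^2)^mg\big)(0).$$
Taking $P(\zeta,\zeta')=\Delta(\zeta)\Delta(\zeta')$ proves (5).

Now let $a=\frac{1+\tau}{2n}$ and $b=\frac{1-\tau}{2n}$. By (1) and (5), the density of the real parts is proportional to
$$\int_{\mathbb R^n}\Delta(v)^2\exp\Big(-\frac{|x|^2}{2a}-\frac{|v-x|^2}{2b}\Big)dv .$$
Completing the square turns this into
$$\int_{\mathbb R^n}\Delta(v)^2\exp\Big(-\frac{|v|^2}{2(a+b)}\Big)\exp\Big(-\frac{a+b}{2ab}\Big|x-\frac{a}{a+b}v\Big|^2\Big)dv .$$
Since $a+b=\frac1n$, $\frac a{a+b}=\frac{1+\tau}2$ and $\frac{ab}{a+b}=\frac{1-\tau^2}{4n}$, this is the claimed law. ∎

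In the setting of Theorem 1 we may therefore assume that
$$X_j=V_j+\sigma_n\eta_j,\qquad V_j=n\gamma_n(v_j-\mu_n), \tag{6}$$
where
$$\mu_n=\frac{2\lambda_0}{1+\tau_n}\to\mu\in(-2,2),\qquad \gamma_n=\frac{(1+\tau_n)\varrho}2\to\gamma=\frac1\pi\sqrt{1-\frac{\mu^2}4}. \tag{7}$$

## 3. The GUE kernel

The $k$-point correlation function of $(V_j)$ is $\det[K_n(x_i,x_j)]_{i,j\le k}$, where $K_n$ is the real symmetric kernel of the orthogonal projection onto the first $n$ rescaled Hermite functions. The rescaled Hermite functions form an eigenbasis of
$$H_n=-\gamma_n^2\frac{d^2}{dx^2}+\frac14\Big(\mu_n+\frac{x}{n\gamma_n}\Big)^2,$$
with eigenvalues $(j+\frac12)/n$ for $j\ge0$. Thus $K_n=\mathbf 1_{(-1,1)}(H_n)$.

The next lemma is classical. We prove it by the spectral projection method of Borodin–Olshanski [BO] and Bornemann [Bo], together with a Sobolev bound. We use the following fact [RS, Theorems VIII.24(b) and VIII.25(a)]. If self-adjoint operators $H_n$ converge to a self-adjoint $H$ on each vector of a common core, and $a,b$ are not eigenvalues of $H$, then $\mathbf 1_{(a,b)}(H_n)\to\mathbf 1_{(a,b)}(H)$ strongly.

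**Lemma 4.** *We have $|K_n|\le1/\gamma_n$ on $\mathbb R^2$. Moreover, $K_n(r_n+x,r_n+y)\to S(x-y)$ for all $x,y$ and every real sequence $r_n=o(n)$.*

*Proof.* Fix $y$ and let $f=K_n(\cdot,y)$. Then $\|f\|_2^2=f(y)$ and $\gamma_n^2\|f'\|_2^2\le\langle f,H_nf\rangle\le\|f\|_2^2$. Hence
$$f(y)^2=\int_{-\infty}^yff'-\int_y^\infty ff'\le\|f\|_2\|f'\|_2\le f(y)/\gamma_n .$$
So $K_n(y,y)\le1/\gamma_n$, and Cauchy–Schwarz gives the bound off the diagonal. We also get $\|f'\|_2^2\le\gamma_n^{-3}$. Thus the kernels $K_n$ are Hölder continuous of exponent $\frac12$ in each variable, uniformly in $n$.

For the limit we may take $r_n=0$, since the shift only changes $\mu_n$ by $o(1)$. On the common core $C_c^\infty(\mathbb R)$, the operators $H_n$ converge to $H=-\gamma^2\,d^2/dx^2+\mu^2/4$, which has no eigenvalues. Therefore $K_n\to\mathbf 1_{(-1,1)}(H)$ strongly.

By (7), $\gamma^2\xi^2+\mu^2/4<1$ exactly when $|\xi|<\pi$. So the limit is the Fourier multiplier $\mathbf 1_{(-\pi,\pi)}$, whose kernel is $S(x-y)$. Strong convergence implies that the averages of the kernels over any square converge. Equicontinuity then gives pointwise convergence. ∎

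## 4. Proofs of Theorem 1 and Theorem 2(b)

### 4.1 The determinant

Let $0<\sigma<\infty$ and $t>0$. Put
$$p(x)=\mathbb P(|x+\sigma\eta|<t)=w_{t/\sigma}(x/t).$$
This is the convolution of $\mathbf 1_{(-t,t)}$ with a Gaussian density, so
$$T(\xi):=\frac1{2\pi}\int_{\mathbb R}p(x)e^{-i\xi x}dx=\frac{\sin t\xi}{\pi\xi}\,e^{-\sigma^2\xi^2/4}.$$
Define Hilbert–Schmidt operators $A$ and $B$, from $L^2(-\pi,\pi)$ to $L^2(\mathbb R)$ and to $L^2((-t,t)\times\mathbb R)$ respectively, by the kernels
$$A(x,\xi)=\sqrt{\frac{p(x)}{2\pi}}\,e^{i\xi x},\qquad B(x+iy,\xi)=\frac{e^{i\xi x}\,e^{-(y+\sigma^2\xi)^2/(2\sigma^2)}}{\sqrt{2\pi^{3/2}\sigma}} .$$
The operator $AA^*$ has kernel $\sqrt{p(x)}\,S(x-y)\sqrt{p(y)}$. Expanding the squares shows that $BB^*=K^\sigma_{\sin}$, which is therefore trace class. Both $A^*A$ and $B^*B$ have kernel $T(\xi-\xi')$. For $B^*B$ this follows from
$$\frac1{\sqrt\pi\,\sigma}\int_{\mathbb R}e^{-[(y+\sigma^2\xi)^2+(y+\sigma^2\xi')^2]/(2\sigma^2)}dy=e^{-\sigma^2(\xi-\xi')^2/4}.$$

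Thus $BB^*$, $A^*A=B^*B$ and $AA^*$ have the same nonzero eigenvalues, with multiplicities. Since $K^\sigma_{\sin}$ is invariant under horizontal translations, their common Fredholm determinant is $E_\sigma(2t)$. We use this in three ways.

First, the Fredholm series of $AA^*$ gives
$$E_\sigma(2t)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb R^k}\det[S(y_i-y_j)]_{i,j\le k}\prod_{i=1}^kp(y_i)\,dy . \tag{8}$$

Second, the substitution $\xi=\pi x/t$ turns $A^*A$ into the operator on $L^2(-t,t)$ with kernel
$$\frac12\int_{\mathbb R}p(tz)e^{-i\pi(x-y)z}dz=\int_0^\infty\cos\big(\pi(x-y)z\big)\,w_{t/\sigma}(z)\,dz .$$
This proves Theorem 2(b).

Third, the substitution $\xi=2\pi x-\pi$ gives, with $s=2t$ and $d_0=1$,
$$E_\sigma(s)=\sum_{k\ge0}\frac{(-s)^k}{k!}d_k(s),\qquad d_k(s)=\int_{[0,1]^k}\det\Big[S\big(s(x_i-x_j)\big)e^{-\pi^2\sigma^2(x_i-x_j)^2}\Big]_{i,j\le k}dx . \tag{9}$$

For $\sigma=0$, with $p=\mathbf 1_{(-t,t)}$, both (8) and (9) are simply the Fredholm series of $E_0$. For complex $s$, Hadamard's inequality gives $|d_k(s)|\le k^{k/2}e^{k\pi|s|}$. So $E_\sigma$ is entire.

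### 4.2 Convergence of correlation functions

By (6), the $k$-point correlation function of $(X_j)$ is
$$\rho_{n,k}(x)=\mathbb E\det[K_n(W_i,W_j)]_{i,j\le k},\qquad W_i=x_i-\sigma_n\eta_i .$$
It is continuous and symmetric. The matrix is positive semidefinite, so Lemma 4 and Hadamard's inequality show that the determinant, and hence $\rho_{n,k}$, lies in $[0,C^k]$, where $C=\sup_n1/\gamma_n$.

Suppose $\sigma<\infty$. The convergence in Lemma 4 is locally uniform, by equicontinuity. Bounded convergence gives
$$\rho_{n,k}(x)\to\rho_k(x):=\mathbb E\det\big[S(x_i-\sigma\eta_i-x_j+\sigma\eta_j)\big]_{i,j\le k}.$$

Suppose $\sigma=\infty$. Since $\sigma_n=O(\sqrt n)$, Lemma 4 with $r_n=W_i$ gives $K_n(W_i,W_i)\to1$ for every value of $\eta_i$. For $i\ne j$, the variable $W_j$ is independent of $W_i$ and has density at most $1/\sigma_n$. Therefore
$$\mathbb E\,K_n(W_i,W_j)^2\le\frac1{\sigma_n}\sup_x\int_{\mathbb R}K_n(x,y)^2dy=\frac1{\sigma_n}\sup_xK_n(x,x)\to0 .$$
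So the matrix tends to the identity in probability, and $\rho_{n,k}(x)\to\rho_k(x):=1$.

In both cases $\rho_k$ is continuous, symmetric and translation invariant, and $\rho_1=1$.

### 4.3 Gaps and spacings

For $a\le b$ let $G_n(a,b)=\mathbb P(\text{no }X_j\in(a,b])$. Inclusion–exclusion and termwise differentiation give
$$G_n(a,b)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(a,b)^k}\rho_{n,k}(x)\,dx,$$
$$\partial_aG_n(a,b)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(a,b)^k}\rho_{n,k+1}(a,x)\,dx .$$
Define $G$ by the first series with $\rho_k$ in place of $\rho_{n,k}$. The bound $C^k$ allows termwise differentiation of $G$. By dominated convergence, it also gives $G_n\to G$ and $\partial_aG_n\to\partial_aG$.

We have $G(a,b)=E_\sigma(b-a)$. For $\sigma=\infty$ this is the exponential series. For $\sigma<\infty$, translate $(a,b)$ to $(-t,t)$ and substitute $y_i=x_i-\sigma\eta_i$. Averaging over the $\eta_i$ then produces the factors $p(y_i)$, and the series becomes (8).

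Finally, by the definition of conditional probability,
$$q_n(s)=\lim_{h\downarrow0}\frac{G_n(0,s)-G_n(-h,s)}{1-G_n(-h,0)}=\frac{\partial_aG_n(0,s)}{\rho_{n,1}(0)}\ \longrightarrow\ -E_\sigma'(s).$$
Since $E_\sigma'(0)=-\rho_1=-1$, we obtain $\wp(s,\sigma)=1+E_\sigma'(s)=\int_0^sE_\sigma''$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

Fix the weight $w$ and write $D=D_w$. The function $\kappa$ is real, even, bounded and continuous. By translation invariance we may let $K$ act on $L^2(0,2t)$.

**The integral equation.** For nonzero $f\in L^2(0,2t)$ put $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. Then
$$0\le\langle f,Kf\rangle=\frac12\int_{\mathbb R}w(|z|)\,|\hat f(\pi z)|^2dz<\frac12\int_{\mathbb R}|\hat f(\pi z)|^2dz=\|f\|_2^2 .$$
The inequality is strict because $\hat f$ is a nonzero entire function and $w\to0$. So $K$ is trace class by Mercer's theorem, its eigenvalues lie in $[0,1)$, and $D(t)>0$.

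Hence, for each continuous $g$ on $\mathbb R$, the equation
$$f(x)-\int_0^{2t}\kappa(x-y)f(y)\,dy=g(x),\qquad x\in\mathbb R, \tag{10}$$
has a unique continuous solution. It is given by Fredholm's formulas
$$f(x)=g(x)+\int_0^{2t}R(x,y)g(y)\,dy, \tag{11}$$
$$R(x,y)=\frac1{D(t)}\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(0,2t)^m}\det\begin{pmatrix}\kappa(x-y)&\kappa(x-x_j)\\ \kappa(x_i-y)&\kappa(x_i-x_j)\end{pmatrix}_{i,j\le m}dx_1\cdots dx_m .$$
The kernel $R$ is real and symmetric, and $R(\cdot,y)$ is the solution of (10) for $g=\kappa(\cdot-y)$.

By Hadamard's inequality, this series and the Fredholm series of $D$ may be differentiated termwise in $t\ge0$. Thus $R$ and $f$ are $C^1$ in $t$, with jointly continuous derivatives. Comparing the differentiated series of $D$ with the series of $R$ gives
$$(\log D)'=-2R(2t,2t)=-2R(0,0). \tag{12}$$
The second equality comes from the reflection $x\mapsto2t-x$. Put $Q(t)=2R(0,2t)$.

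**Step 1: differentiate (10) in $t$.** If $g$ does not depend on $t$, then $\partial_tf$ solves (10) with right side $2\kappa(x-2t)f(2t)$. So $\partial_tf(x)=2R(x,2t)f(2t)$, and in particular
$$\partial_tf(0)=Q\,f(2t). \tag{13}$$

First take $g=\kappa$, so that $f=R(\cdot,0)$. Then (12) and (13) give
$$(\log D)''=-Q^2 . \tag{14}$$

Next take $g(x)=e^{i\pi zx}$. Call the solution $f_z$, and put $\phi=\phi(t,z)=f_z(0)$. The function $e^{2\pi izt}\,\overline{f_z(2t-x)}$ solves the same equation, so $f_z(2t)=e^{2\pi izt}\bar\phi$. Thus (13) reads $\partial_t\phi=Qe^{2\pi izt}\bar\phi$. It follows that
$$F(t,z):=f_z(2t)\,\bar\phi=e^{2\pi izt}\bar\phi^{\,2}$$
satisfies
$$\partial_tF=2\pi izF+2Q|F|,\qquad F(0,z)=1 . \tag{15}$$

**Step 2: multiply (10) by $x$.** Integration by parts gives
$$x\kappa(x)=-\frac1\pi\int_0^\infty\sin(\pi xz)\,dw(z),$$
where the integral converges locally uniformly in $x$. Let $h(x)=xR(x,0)$. Multiply the equation for $R(\cdot,0)$ by $x=y+(x-y)$ to get
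$$\begin{aligned}
h(x)-\int_0^{2t}\kappa(x-y)h(y)\,dy&=x\kappa(x)+\int_0^{2t}(x-y)\kappa(x-y)R(0,y)\,dy\\
&=-\frac1\pi\int_0^\infty\operatorname{Im}\big(e^{i\pi zx}\,\bar\phi\big)\,dw(z).
\end{aligned}$$
The last line uses $\bar\phi=1+\int_0^{2t}R(0,y)e^{-i\pi zy}dy$, which is (11).

This is again an equation of the form (10). The solution operator (11) is real and bounded on $C[0,2t]$, so it may be applied under the integral and under $\operatorname{Im}$. There it replaces $e^{i\pi zx}$ by $f_z(x)$. Evaluating at $x=2t$ gives
$$tQ(t)=h(2t)=-\frac1\pi\int_0^\infty\operatorname{Im}F(t,z)\,dw(z). \tag{16}$$

**Conclusion.** Define $u=\operatorname{Im}F/(\pi t)$. Then (16) says that $Q=-\int_0^\infty u\,dw$. Integrate (14) twice, using $D(0)=1$ and $(\log D)'(0)=-2\kappa(0)=-2\int_0^\infty w(z)\,dz$. This gives (3).

The imaginary and real parts of (15) give
$$\partial_t(tu)=2z\operatorname{Re}F,\qquad \partial_t^2(tu)+4\pi^2z^2\,tu=4zQ|F| .$$
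The first identity and $F(0,z)=1$ show that $u\to2z$ as $t\downarrow0$. The first identity also gives
$$\big(\partial_t(tu)\big)^2+4\pi^2z^2(tu)^2=4z^2|F|^2 .$$
Squaring the second identity now gives (4). ∎

## 6. Small spacings and the crossover

The functions $d_k$ in (9) are even and entire. Write $d_k(s)=c_k+e_ks^2+O(s^4)$, so that
$$c_k=\int_{[0,1]^k}\det\big[e^{-\pi^2\sigma^2(x_i-x_j)^2}\big]_{i,j\le k}\,dx,\qquad e_k=\tfrac12d_k''(0).$$

**Proposition 5.** *For fixed $\sigma\in[0,\infty)$, as $s\downarrow0$,*
$$\partial_s\wp(s,\sigma)=c_2-c_3s+\Big(6e_2+\frac{c_4}2\Big)s^2-\Big(\frac{10e_3}3+\frac{c_5}6\Big)s^3+O(s^4),$$
*where*
$$c_2=\int_0^1\!\!\int_0^1\big(1-e^{-2\pi^2\sigma^2(x-y)^2}\big)\,dx\,dy,$$
$$6e_2=\frac{\pi^2}8\int_0^2\!\!\int_0^2(x-y)^2e^{-\frac12\pi^2\sigma^2(x-y)^2}\,dx\,dy .$$
*Moreover, $\wp(s,\sigma)$ tends to the Gaudin–Mehta law $\int_0^sE_0''$ as $\sigma\downarrow0$, and to $1-e^{-s}$ as $\sigma\to\infty$.*

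*Proof.* Since $\partial_s\wp=E_\sigma''$ and $d_0=d_1=1$, the expansion follows by differentiating (9) twice. The values of $c_2$ and $e_2$ come from
$$d_2(s)=\int_0^1\!\!\int_0^1\Big(1-S\big(s(x-y)\big)^2e^{-2\pi^2\sigma^2(x-y)^2}\Big)dx\,dy$$
and $S(x)^2=1-\pi^2x^2/3+O(x^4)$.

The bound on $d_k$ in Section 4.1 is uniform in $\sigma$. As $\sigma\to\infty$, the matrix in (9) tends to the identity for almost every $x$. By dominated convergence, $E_\sigma(s)\to E_0(s)$ as $\sigma\downarrow0$ and $E_\sigma(s)\to e^{-s}$ as $\sigma\to\infty$, locally uniformly in $s\in\mathbb C$. Hence the derivatives converge too. ∎

The expansion in [BL, Theorem 1.12] keeps only the term $6e_2s^2$, whereas $c_2>0$ for every $\sigma>0$. Theorem 3 explains the constant term: GUE eigenvalues repel, but their independent displacements can bring them together.

## References

[AB] Y. Ameur, S.-S. Byun, Almost-Hermitian random matrices and bandlimited point processes, *Anal. Math. Phys.* 13 (2023), 52.

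[ACV] G. Akemann, M. Cikovic, M. Venker, Universality at weak and strong non-Hermiticity beyond the elliptic Ginibre ensemble, *Comm. Math. Phys.* 362 (2018), 1111–1141.

[ADM] G. Akemann, M. Duits, L. D. Molag, The elliptic Ginibre ensemble: a unifying approach to local and global statistics for higher dimensions, arXiv:2203.00287.

[BCJT] T. Bothner, M. Cafasso, A. Jaconelli, S. Tarricone, Integro-differential integrable equations for random matrices and directed polymers, arXiv:2612.07346.

[BL] T. Bothner, A. Little, The complex elliptic Ginibre ensemble at weak non-Hermiticity: bulk spacing distributions, arXiv:2212.00525.

[Bo] F. Bornemann, On the scaling limits of determinantal point processes with kernels induced by Sturm–Liouville operators, *SIGMA* 12 (2016), 083.

[BO] A. Borodin, G. Olshanski, Asymptotics of Plancherel-type random partitions, *J. Algebra* 313 (2007), 40–60.

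[CT] T. Claeys, S. Tarricone, On the integrable structure of deformed sine kernel determinants, arXiv:2309.03803.

[EV] K. Esmeral, N. Vasilevski, C\*-algebra generated by horizontal Toeplitz operators on the Fock space, *Bol. Soc. Mat. Mex.* 22 (2016), 567–582.

[FKS] Y. V. Fyodorov, B. A. Khoruzhenko, H.-J. Sommers, Almost Hermitian random matrices: crossover from Wigner–Dyson to Ginibre eigenvalue statistics, *Phys. Rev. Lett.* 79 (1997), 557–560.

[IIKS] A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Differential equations for quantum correlation functions, *Internat. J. Modern Phys. B* 4 (1990), 1003–1037.

[JMMS] M. Jimbo, T. Miwa, Y. Môri, M. Sato, Density matrix of an impenetrable Bose gas and the fifth Painlevé transcendent, *Phys. D* 1 (1980), 80–158.

[Ko] E. Kostlan, On the spectra of Gaussian matrices, *Linear Algebra Appl.* 162/164 (1992), 385–388.

[Kr] M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, *Dokl. Akad. Nauk SSSR* 105 (1955), 637–640.

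[M] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[TW] C. A. Tracy, H. Widom, Introduction to random matrices, *Lecture Notes in Phys.* 424, Springer, 1993, 103–130.
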